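\documentclass[11pt]{amsart}
\usepackage[marginratio=1:1]{geometry}
\usepackage{amssymb,mathpazo}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\PA}{\mathsf{PA}}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F_2}
\newcommand{\En}{\mathcal E}
\newcommand{\fg}[1]{\mathord{\cong}^{\mathsf{fg}}_{#1}}
\newcommand{\seg}[2]{#1\mathord{\upharpoonright}#2}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\SSy}{SSy}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\err}{err}

\title[Finitely generated models of arithmetic]{Comparing the classification
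problems for finitely generated models of arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly when the isomorphism relation for finitely generated
models of one completion $T$ of Peano Arithmetic is Borel reducible to that of
another completion $U$. This happens iff every $\Pi_1$ sentence of $U$ lies in
$T$ and every set representable in $U$ is representable in $T$, or
equivalently, iff every countable model of $T$ has an end extension satisfying
$U$. It follows that each of these relations has another one strictly above
it, and continuum many pairwise incomparable ones below it.
\end{abstract}
\maketitle

\section{Introduction}

From the point of view of classification, the completions of Peano Arithmetic
($\PA$) tend to look alike. Coskey and Kossak \cite{CK} showed that for every
completion, isomorphism of countable models is Borel complete, and isomorphism
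of countable recursively saturated models is bireducible with equality of
countable sets of reals. For finitely generated models they obtained only
bounds, again the same for all completions. The isomorphism relation is
essentially countable, and by a theorem of Schmerl included in their paper, the
relation $E_0$ of eventual equality reduces to it. They expected it to be
bireducible with the universal countable Borel equivalence relation $E_\infty$.
(The later work of \cite{MR} and \cite{GLRS} concerns a different measure, the
Scott complexity of individual models.) In this paper we show that for finitely
generated models the complexity does depend on the completion, and we determine
exactly how.

Let us recall the terminology; see \cite{Kec} for descriptive set theory and
\cite{Kaye,KS} for models of arithmetic. Let $E$ and $F$ be equivalence
relations on standard Borel spaces. A \emph{Borel homomorphism} from $E$ to $F$
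is a Borel map which carries $E$-equivalent points to $F$-equivalent points, and
so induces a map on equivalence classes.

\begin{defn}
A Borel homomorphism from $E$ to $F$ is a \emph{reduction} iff the induced map
on classes is injective, and a \emph{weak reduction} iff that map is
countable-to-one. We write $E\leq_BF$ and $E\leq_B^wF$, respectively, when such
a homomorphism exists.
\end{defn}

For a completion $T$ of $\PA$, let $\fg T$ be the isomorphism relation on the
finitely generated models of $T$ with domain $\omega$. Here ``generated''
refers to closure under Skolem terms. Let $\Rep(T)$ be the family of sets
\emph{representable} in $T$, that is, of the form
$\{n\in\N:\varphi(n)\in T\}$. We shall prove that for all completions $T$ and
$U$,
\[
 \fg T\leq_B\fg U\quad\Longleftrightarrow\quad
 U\cap\Pi_1\subseteq T\ \text{ and }\ \Rep(U)\subseteq\Rep(T)\;,
\]
and that the same criterion governs weak reducibility. The condition on the
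right is the one which Wilkie \cite{Wil} found for the existence of end
extensions.

In the next section we state the theorem in full, and in the third we use end
extensions to build reductions. The following three sections are devoted to the
converse, where an initial segment of a model has to be recovered from an
arbitrary Borel map. The fourth section develops some facts about expander
graphs inside models of $\PA$. In the fifth we show that a measure on a type
space which carries an expanding action of a certain Kazhdan group is close to
the counting measure on a coded set. In the sixth we read off arithmetic from
such counting measures. The last section draws some consequences.

\section{Finitely generated models}

In this section we translate the problem into the language of types and state
the main result.

Let $M$ be a countable model of $\PA$. Definability allows parameters, and
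$\Def(M)$ is the algebra of definable subsets of $M$. Bounded definable sets
are called \emph{$M$-finite} and are identified with their codes. Their
cardinalities, and sums over them, are computed in $M$. We put
$\SSy(M)=\{D\cap\N:D\in\Def(M)\}$, even when $M$ is standard. Thus $\Rep(T)$ is
the standard system of the prime model of $T$, and it is contained in that of
every other model of $T$.

Let $S(M)$ be the Stone space of $\Def(M)$, with clopen sets
$[D]=\{p:D\in p\}$. A definable function $t\colon M\to M$ acts continuously on
$S(M)$ by $tp=\{D:t^{-1}(D)\in p\}$. We shall need Ehrenfeucht's lemma
\cite{Ehr}, applied with constants for the elements of $M$:
\begin{equation}\label{ehr}
 \text{if }tp=p,\text{ then }\{x:t(x)=x\}\in p\;.
\end{equation}

Write $M(p)$ for the elementary extension generated by $M$ and a realization of
$p$, and put $p\mathrel{E_M}q$ iff $M(p)$ and $M(q)$ are isomorphic over $M$.
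Two generators of the same extension are definable from one another. Hence
$p\mathrel{E_M}q$ iff there is a definable partial injection $g$ such that
$g^{-1}(D)\in p$ for all $D\in q$, and so $E_M$ is a countable Borel
equivalence relation. When $M$ is the prime model of $T$, we write $E_T$ for
$E_M$. As in Section~3 of \cite{CK}, the relations $\fg T$ and $E_T$ are Borel
bireducible: send a model to the type of its first generator, and a type $p$ to
a copy of $M(p)$.

End extensions are not assumed to be elementary unless we say so. The following
theorem is from \cite{Wil}. It can also be obtained by combining Scott's
theorem on standard systems with Friedman's embedding theorem (see Chapters~12
and~13 of \cite{Kaye}).

\begin{thm}[Wilkie]\label{wilkie}
Let $K$ be a countable nonstandard model of $\PA$ and $U$ a completion of
$\PA$. Then $K$ has a countable end extension satisfying $U$ iff
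$K\models U\cap\Pi_1$ and $\Rep(U)\subseteq\SSy(K)$.
\end{thm}

We can now state our result.

\begin{thm}\label{main}
For completions $T$ and $U$ of $\PA$, the following are equivalent.
\begin{enumerate}
\item $U\cap\Pi_1\subseteq T$ and $\Rep(U)\subseteq\Rep(T)$.
\item Every countable model of $T$ has an end extension satisfying $U$.
\item There is a continuous injective reduction from $E_T$ to $E_U$.
\item $\fg T\leq_B\fg U$.
\item $\fg T\leq_B^w\fg U$.
\end{enumerate}
\end{thm}

Recall that every countable $K\models\PA$ has a countable proper elementary end
extension $K^*$ which is \emph{conservative}, meaning that $D\cap K\in\Def(K)$
for all $D\in\Def(K^*)$ (Theorem~2.2.8 of \cite{KS}). In particular, $T$ has a
countable nonstandard model whose standard system is $\Rep(T)$. The equivalence
of (1) and (2) is therefore a restatement of Theorem~\ref{wilkie}. The
implications (3)$\Rightarrow$(4)$\Rightarrow$(5) are clear. It remains to prove
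(1)$\Rightarrow$(3) and (5)$\Rightarrow$(1).

\section{End extensions}

In this section we construct the reductions. The implication
(1)$\Rightarrow$(3) is the case of the next result in which $K$ is the prime
model of $T$.

\begin{prop}\label{reduction}
Let $K$ be a countable model of $\PA$ and $U$ a completion of $\PA$. If
$K\models U\cap\Pi_1$ and $\Rep(U)\subseteq\SSy(K)$, then there is a continuous
injective reduction from $E_K$ to $E_U$.
\end{prop}

For the proof, let $K^*$ be a countable proper conservative elementary end
extension of $K$. By Theorem~\ref{wilkie}, $K^*$ has a countable end extension
$N_0\models U$. By Theorem~2.1.12 of \cite{KS}, $N_0$ has a proper elementary
end extension $N$ which is \emph{superminimal}: each element of
$N\setminus N_0$ generates $N$ without parameters. Fix $b\in N\setminus N_0$.
We first check that $b$ can be recognized in cofinal extensions of $N$.

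\begin{lem}\label{generator}
Let $N'$ be a cofinal elementary extension of $N$. If $b'\in N'$ has the same
parameter-free type as $b$ and generates a cofinal submodel of $N'$, then
$b'=b$.
\end{lem}

\begin{proof}
Choose a Skolem term $t$ with $b\leq t(b')$ and $b'\leq t(b)$. Let $u_0=0$, and
let $u_{i+1}$ be the least number exceeding $u_i$ and all $t(x)$ with $x<u_i$.
Define $i(x)$ by $u_{i(x)}\leq x<u_{i(x)+1}$. Since $t(x)<u_{i(x)+2}$, the
numbers $i(b)$ and $i(b')$ differ by at most $1$. They have the same parity, so
they are equal. Now $i(b)\notin N_0$, because $b<u_{i(b)+1}$. Hence
$b=t'(i(b))$ for some Skolem term $t'$, and then $b'=t'(i(b'))=b$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{reduction}]
Fix $c\in K^*\setminus K$. The models $N$ and $K^*$ code the same subsets of
$[0,c)$, so by conservativity
\[
 \{D\cap K:D\in\Def(N)\}=\Def(K)\;.
\]
Thus $p\mapsto\tilde p=\{D\in\Def(N):D\cap K\in p\}$ is a continuous injection
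from $S(K)$ to $S(N)$. Let $f(p)$ be the parameter-free type of the pair
$\langle b,a\rangle$, where $a$ realizes $\tilde p$. Since $b$ generates $N$,
the map $f$ is continuous and injective, and a realization of $f(p)$ generates
a copy of $N(\tilde p)$. This is a cofinal extension of $N$, because
$[0,c)\in\tilde p$. By Lemma~\ref{generator}, every isomorphism from
$N(\tilde p)$ to $N(\tilde q)$ fixes $b$, and hence fixes $N$ pointwise. It
therefore suffices to show that
\[
 p\mathrel{E_K}q\quad\Longleftrightarrow\quad\tilde p\mathrel{E_N}\tilde q\;.
\]

If $g$ witnesses the left side, then $g^{K^*}\cap[0,c)^2$ witnesses the right
side. Conversely, suppose that $g$ witnesses the right side. Then
$g_0=g\cap K^2$ is a partial injection definable in $K$. Choose $D\in\Def(N)$
such that $D\cap K$ is the domain of $g_0$. For each $y\in K$, the following
holds in $N$: every $x<y$ for which $g(x)$ is defined and less than $y$ belongs
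to $D$. By overspill, it holds for some $y>K$. Since $[0,y)\in\tilde q$, we
have $g^{-1}([0,y))\cap K\in p$, and so $D\cap K\in p$. Finally, given
$C\in q$, choose $C'\in\Def(N)$ with $C'\cap K=C$. Then
$g_0^{-1}(C)=g^{-1}(C')\cap D\cap K\in p$, as required.
\end{proof}

\section{Expanders}

In this section we prove a version of Kun's theorem \cite{Kun} that approximate
actions of a Kazhdan group on finite sets decompose into expanders. The method
is Kun's. However, we need the result inside an arbitrary model of $\PA$, where
a true statement about finite graphs may fail. We therefore use property (T)
only through a single identity in a group ring, and give the remaining
arguments in full. They involve only induction and finite sums of rationals,
and are to be carried out in the model.

Let $\Gamma$ be the group generated by the $3\times3$ elementary matrices
$e_{ij}(r)$ over the free associative unital algebra $\F\langle x,y\rangle$.
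For distinct $i,j,k$ we have
\begin{equation}\label{steinberg}
 e_{ij}(r+r')=e_{ij}(r)e_{ij}(r')\;,\qquad
 e_{ij}(rr')=[e_{ik}(r),e_{kj}(r')]\;.
\end{equation}
So $\Gamma$ is generated by the $d=18$ involutions $e_{ij}(r)$ with
$r\in\{1,x,y\}$, which we list as $g_1,\dots,g_d$. Ershov and Jaikin-Zapirain
\cite{EJ} proved that the elementary $3\times3$ matrices over any finitely
generated unital ring generate a group with property (T). Put
$\Delta=\sum_s(1-g_s)$. By the Main Theorem of Ozawa \cite{Oza}, property (T)
yields positive rationals $\kappa,r_1,\dots,r_n$ and elements
$\xi_1,\dots,\xi_n\in\Q[\Gamma]$ such that
\begin{equation}\label{sos}
 \Delta^2-\kappa\Delta=\sum_ir_i\xi_i^*\xi_i\;.
\end{equation}
Lift the $\xi_i$ to the group ring of the free product of $d$ groups of order
two. There, the difference of the two sides of \eqref{sos} is a rational
combination of finitely many elements $w-w'$, where $w$ and $w'$ are words that
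are equal in $\Gamma$. Let $\mathcal R$ be the finite set of the corresponding
words $w^{-1}w'$. Fix a rational $\rho\in(0,1)$ with
$\rho^2\geq1-\kappa/(2d)$, and put
\[
 \alpha=\frac{(1-\rho)^2}{36d}\;,\qquad h=\frac\alpha3\;.
\]
All of these objects are standard.

By a \emph{graph} in a model $M\models\PA$ we mean a sequence
$\sigma_1,\dots,\sigma_d$ of definable involutions of a definable set. (An
involution is allowed to have fixed points.) For a word $w$, let $\sigma_w$ be
the corresponding composition. A point is \emph{regular} iff it is fixed by
$\sigma_w$ for all $w\in\mathcal R$, and \emph{$k$-regular} iff every point
reachable from it in at most $k$ steps $x\mapsto\sigma_sx$ is regular. For an
$M$-finite set $A$, put
\[
 e(A,B)=|\{(x,s):x\in A,\ \sigma_sx\in B\}|\;,\qquad
 \partial A=e(A,M\setminus A)\;.
\]
For disjoint $M$-finite $A$ and $B$, we have $e(A,B)=e(B,A)$ and
\begin{equation}\label{cut}
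 \partial A+\partial B=\partial(A\cup B)+2e(A,B)\;.
\end{equation}

\begin{lem}\label{smooth}
Let $k\in M$, and let $A$ be an $M$-finite set of $k$-regular points with
$\partial A\leq\alpha|A|$. Then there is an $M$-finite set $A'$ such that
$|A\sd A'|\leq|A|/4$ and $\partial A'\leq\rho^k|A|$.
\end{lem}

\begin{proof}
Consider rational-valued functions of finite support in the sense of $M$, with
the usual inner product. The $\sigma_s$ act on them as self-adjoint
involutions. Write $\Delta=\sum_s(1-\sigma_s)$ and $P=1-\Delta/(2d)$, and put
\[
 \En(\phi)=\langle\Delta\phi,\phi\rangle
 =\frac12\sum_{x,s}\bigl(\phi(x)-\phi(\sigma_sx)\bigr)^2\;.
\]
Then $0\leq\En(\phi)\leq2d\|\phi\|^2$ and $\En(1_A)=\partial A$. Moreover,
\[
 0\leq\En(P\phi)=\En(\phi)-\frac{\|\Delta\phi\|^2}{d}
 +\frac{\En(\Delta\phi)}{4d^2}\leq\En(\phi)-\frac{\|\Delta\phi\|^2}{2d}\;.
\]
In particular $\|P\phi-\phi\|^2\leq\En(\phi)$. If $\phi$ is supported on
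regular points, then each of the elements $w-w'$ above annihilates it. In that
case \eqref{sos} gives $\|\Delta\phi\|^2\geq\kappa\En(\phi)$, and so
$\En(P\phi)\leq\rho^2\En(\phi)$.

For $i\leq k$, the function $\phi_i=P^i1_A$ is supported on regular points,
takes values in $[0,1]$, and has sum $|A|$. Hence $\|\phi_i\|^2\leq|A|$ and
$\En(\phi_i)\leq\rho^{2i}\alpha|A|$. By the Cauchy--Schwarz inequality,
\[
 \|\phi_k-1_A\|^2\leq\Bigl(\sum_{i<k}\rho^i\Bigr)
 \Bigl(\sum_{i<k}\rho^{-i}\|\phi_{i+1}-\phi_i\|^2\Bigr)
 \leq\frac{\alpha|A|}{(1-\rho)^2}\leq\frac{|A|}{36}\;.
\]
So the set $A_t=\{x:\phi_k(x)>t\}$ satisfies $|A\sd A_t|\leq|A|/4$ whenever
$1/3\leq t\leq2/3$. Next, we have
\[
 \int_0^12t\,\partial A_t\,dt
 =\frac12\sum_{x,s}\bigl|\phi_k(x)^2-\phi_k(\sigma_sx)^2\bigr|\;,
\]
where the integral is really a finite sum. By Cauchy--Schwarz again, the square
of the right side is at most
$\En(\phi_k)\cdot2d\|\phi_k\|^2\leq(\rho^k|A|/3)^2$. Since
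$\int_{1/3}^{2/3}2t\,dt=1/3$, there is a $t\in[1/3,2/3]$ with
$\partial A_t\leq\rho^k|A|$.
\end{proof}

Our first application is to a family of expanders of the kind used by Kassabov
\cite{Kas}. Let $0<n\in M$, and let $b_0,\dots,b_{n-1}$ be the standard basis of
the $M$-finite space $\F^n$. Let $x$ and $y$ act by $xb_i=b_{i+1}$ and
$yb_i=b_{i-1}$, where $b_{-1}=b_n=0$. This gives an action of $\Gamma$ on
$\F^{3n}$ by $M$-finite linear maps, and hence a graph in which every point is
regular.

\begin{lem}\label{expander}
For every $M$-finite $A\subseteq\F^{3n}$, we have
$\min(|A|,2^{3n}-|A|)\leq1+\partial A/\alpha$.
\end{lem}

\begin{proof}
We work in $M$. The matrices $x^i(1-xy)y^j$ are the matrix units. By
\eqref{steinberg}, the group generated by the $g_s$ therefore contains
$e_{ij}(r)$ for every $n\times n$ matrix $r$. These maps allow us to change any
one of the three components of a vector arbitrarily, provided that another
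component is nonzero. So the graph is connected on the nonzero vectors.

Neither complementing $A$ nor deleting $0$ from it changes $\partial A$. It is
thus enough to show that $\partial A>\alpha|A|$ when $0\notin A$ and
$0<|A|\leq2^{3n-1}$. If this fails, apply Lemma~\ref{smooth} with $k\in M$ so
large that $\rho^k|A|<1$. Then $\partial A'=0$ and $A'$ meets $A$, so $A'$
contains all nonzero vectors. This contradicts $|A'|\leq\frac582^{3n}$.
\end{proof}

The second application finds expanders in an arbitrary graph. Let us call a
nonempty $M$-finite set $B$ an \emph{$\eta$-block} iff $\partial B\leq\eta|B|$
and
\[
 e(D,B\setminus D)\geq h\min(|D|,|B\setminus D|)
 \quad\text{for all $M$-finite }D\subseteq B\;.
\]

\begin{lem}\label{block}
Let $\eta\in(0,h]$ be a standard rational, and let $k\in\N$ satisfy
$\rho^k\leq\eta/6$. Then every nonempty $M$-finite set $W$ of $k$-regular
points with $\partial W\leq\frac\eta2|W|$ contains an $\eta$-block.
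\end{lem}

\begin{proof}
By passing to a subset of least size, we may assume that no nonempty proper
subset of $W$ satisfies the hypothesis. Let $A$ be a nonempty subset of $W$ of
least size such that $\partial A\leq\alpha|A|$. Take $A'$ from
Lemma~\ref{smooth}, and put $W_1=W\cap A'$ and $W_2=W\setminus A'$. Then
$\frac34|A|\leq|W_1|\leq\frac54|A|$ and $e(W_1,W_2)\leq\rho^k|A|$. The
minimality of $W$ gives $\partial W_2\geq\frac\eta2|W_2|$, so by \eqref{cut},
\[
 \partial W_1\leq\tfrac\eta2|W_1|+2\rho^k|A|\leq\eta|W_1|\;.
\]

Now let $B$ be a nonempty subset of $W_1$ of least size such that
$\partial B\leq\eta|B|$. Suppose that $D\subseteq B$ and $0<|D|\leq|B|/2$. Then
$|D|<|A|$, so $\partial D>\alpha|D|$. Also
$\partial(B\setminus D)>\eta|B\setminus D|$ by the choice of $B$. Hence
\eqref{cut} gives $2e(D,B\setminus D)>(\alpha-\eta)|D|\geq2h|D|$.
\end{proof}

\section{Measures on type spaces}

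A Borel map between type spaces need not respect definable sets, but it does
carry measures to measures. In this section we show how to recover a coded set
from a measure.

Fix a countable model $M\models\PA$ and a Borel probability measure $\nu$ on
$S(M)$. We write $\nu(D)$ for $\nu([D])$. Recall that every Borel set can be
approximated in measure by clopen sets. A \emph{symmetry} is a Borel involution
$\tau$ of $S(M)$ which preserves $\nu$ and satisfies $\tau p\mathrel{E_M}p$ for
all $p$. An \emph{$\epsilon$-approximation} of $\tau$ is a definable involution
$\sigma$ of $M$ such that $\nu(\{p:\sigma p\neq\tau p\})\leq\epsilon$. In this
case, every Borel set $Z$ satisfies
\begin{equation}\label{almost}
 \nu(\sigma Z\sd\tau Z)\leq\epsilon\qquad\text{and}\qquad
 |\nu(\sigma Z)-\nu(Z)|\leq\epsilon\;.
\end{equation}
Below, $\st$ denotes the standard part.

\begin{thm}\label{counting}
Suppose that $\Gamma$ acts on $S(M)$, that each $g_s$ acts as a symmetry, and
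that
\begin{equation}\label{expansion}
 \sum_s\nu(Z\setminus g_sZ)\geq\alpha\min(\nu(Z),1-\nu(Z))
\end{equation}
for all Borel sets $Z$. Then for every real $\delta>0$ there are a countable
$N\succ M$ and a nonempty $N$-finite set $B$ such that, writing
$D_B=D^N\cap B$, we have:
\begin{enumerate}
\item[(a)] $\bigl|\nu(D)-\st(|D_B|/|B|)\bigr|\leq\delta$ for every
$D\in\Def(M)$;
\item[(b)] every $N$-finite subset of $B$ equals $D_B$ for some $D\in\Def(M)$;
\item[(c)] every symmetry has a $\delta$-approximation $\sigma$ with
$\sigma^N(B)=B$.
\end{enumerate}
\end{thm}

We begin with two lemmas.

\begin{lem}\label{approx}
Every symmetry $\tau$ has an $\epsilon$-approximation, for every $\epsilon>0$.
\end{lem}

\begin{proof}
Partition $S(M)$ into countably many Borel sets, on each of which $\tau$ is
induced by a definable function. Approximating finitely many of the pieces by
disjoint clopen sets, we obtain a single definable $t\colon M\to M$ such that
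$tp=\tau p$ outside a set of measure at most $\epsilon/2$. Let $\sigma$ agree
with $t$ on $D=\{x:t(t(x))=x\}$ and be the identity elsewhere. This is an
involution. If $t$ agrees with $\tau$ at both $p$ and $\tau p$, then $D\in p$
by \eqref{ehr}, and so $\sigma p=\tau p$.
\end{proof}

We shall twice use K\"onig's lemma in $M$, in the following form. Consider a
definable family of constraints on a sequence of variables with a fixed finite
range, where each constraint involves $M$-finitely many variables. If every
$M$-finite subfamily is satisfiable in $M$, then some definable assignment
satisfies the whole family. Indeed, we may give each variable in turn the least
value for which all $M$-finite subfamilies remain satisfiable.

The next lemma turns inequalities about $M$-finite sets into inequalities about
$\nu$. Suppose that $\psi$ is a definable function from $M$ to the rationals of
$M$, and that $|\psi|$ has a standard bound. Then $\st\psi$ extends to a
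continuous function on $S(M)$, whose integral we denote by $\int\psi\,d\nu$.

\begin{lem}\label{flow}
Let $\sigma_1,\dots,\sigma_d$ be $\epsilon$-approximations of symmetries, and
let $\psi$ be as above. If $\sum_{x\in A}\psi(x)\leq\partial A$ for every
$M$-finite set $A$, then $\int\psi\,d\nu\leq d\epsilon$.
\end{lem}

\begin{proof}
Fix a standard $n>0$ and put $\psi_n=\lfloor n\psi\rfloor$. A \emph{flow} is a
family of integers $j_s(x)\in[-n,n]$ such that $j_s(\sigma_sx)=-j_s(x)$. Put
$\out(x)=\sum_sj_s(x)$. We claim that there is a definable flow with
$\out(x)\geq\psi_n(x)$ for all $x$.

By K\"onig's lemma it suffices to achieve this for all $x<l$, where $l\in M$ is
given. We use the usual augmenting path argument. Among the flows supported on
edges which meet $[0,l)$, choose one which minimizes
$\sum_{x<l}\max(0,\psi_n(x)-\out(x))$. Suppose that $\out(x_0)<\psi_n(x_0)$ for
some $x_0<l$. Let $A$ be the set of points reachable from $x_0$ by steps
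$x\mapsto\sigma_sx$ with $x<l$ and $j_s(x)<n$. Every $y\in A$ satisfies $y<l$
and $\out(y)\leq\psi_n(y)$, since otherwise we could improve the flow by
sending one more unit along a path from $x_0$ to $y$. Every edge leaving $A$
therefore carries $n$ units, and so
\[
 n\,\partial A=\sum_{x\in A}\out(x)<\sum_{x\in A}\psi_n(x)\;.
\]
This contradicts the hypothesis and proves the claim.

Now, since $\sigma_s$ approximates a symmetry, the integrals of $j_s$ and of
$j_s\circ\sigma_s=-j_s$ differ by at most $2n\epsilon$. Thus
$\int j_s\,d\nu\leq n\epsilon$. It follows that
$\int\psi\,d\nu\leq d\epsilon+1/n$, and $n$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counting}]
Let $\eta>0$ be a sufficiently small standard rational. The constants implicit
in the notation $O(\cdot)$ will depend only on $d$ and $\alpha$, and we shall
prove the theorem with $O(\eta)$ in place of $\delta$.

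Take $k$ as in Lemma~\ref{block}, and let $\sigma_s$ be an
$\epsilon$-approximation of $g_s$. If a word $w$ of standard length $l$ is
trivial in $\Gamma$, then $\sigma_wp=p$ outside a set of measure at most
$l\epsilon$. By \eqref{ehr}, we get $\nu(\{x:\sigma_wx\neq x\})\leq l\epsilon$.
Being $k$-regular means being fixed by a certain finite list of such words. We
can therefore choose $\epsilon\leq\eta^2$ so small that the set $I$ of points
which are not $k$-regular has $\nu(I)\leq\eta^2$.

Go through the $\eta$-blocks in the order of their codes, keeping each one that
is disjoint from those already kept. This defines in $M$ a maximal disjoint
family $\mathcal B$ of $\eta$-blocks. Let $V=\bigcup\mathcal B$, and for
$x\in V$ let $\beta(x)$ be the member of $\mathcal B$ containing $x$.

We first show that $\nu$ is nearly uniform on blocks. For $D\in\Def(M)$, let
$\bar D(x)=|D\cap\beta(x)|/|\beta(x)|$ for $x\in V$, and $\bar D(x)=0$
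otherwise. Each of the functions $\psi=\pm h(1_{D\cap V}-\bar D)$ is bounded by
$h$ and has sum zero on every $C\in\mathcal B$. So for $M$-finite $A$,
\[
 \sum_{x\in A}\psi(x)
 \leq\sum_{C\in\mathcal B}h\min(|C\cap A|,|C\setminus A|)
 \leq\sum_{C\in\mathcal B}e(C\cap A,C\setminus A)\leq\partial A\;.
\]
Lemma~\ref{flow} now gives
\begin{equation}\label{uniform}
 \nu(D\cap V)=\int\bar D\,d\nu+O(\eta^2)\;.
\end{equation}
Let $Z$ be the union of a definable subfamily of $\mathcal B$. Applying
\eqref{uniform} to the sets $Z\setminus\sigma_sZ$, and using
$\partial C\leq\eta|C|$ for $C\in\mathcal B$, we obtain
\begin{equation}\label{boundary}
 \sum_s\nu(Z\setminus\sigma_sZ)\leq\eta\,\nu(Z)+O(\eta^2)\;.
\end{equation}
Together with \eqref{almost} and \eqref{expansion}, this implies
\begin{equation}\label{zeroone}
 \min(\nu(Z),1-\nu(Z))=O(\eta)\;.
\end{equation}

Next we show that $V$ has almost full measure. The set $W=M\setminus(V\cup I)$
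contains no $\eta$-block. By Lemma~\ref{block}, every $M$-finite $A$ therefore
satisfies $\partial(A\cap W)\geq\frac\eta2|A\cap W|$. So for
$\psi=\frac\eta21_W-\sum_s1_{W\setminus\sigma_sW}$, we have
\[
 \sum_{x\in A}\psi(x)\leq\partial(A\cap W)-e(A\cap W,M\setminus W)
 =e(A\cap W,W\setminus A)\leq\partial A\;.
\]
Note also that $\sigma_s$ maps $W\setminus\sigma_sW$ into
$I\cup(V\setminus\sigma_sV)$. By Lemma~\ref{flow}, \eqref{almost} and
\eqref{boundary},
\[
 \tfrac\eta2\nu(W)\leq\sum_s\nu(W\setminus\sigma_sW)+O(\eta^2)
 \leq\eta\,\nu(V)+O(\eta^2)\;.
\]
Since $\nu(W)\geq1-\nu(V)-\eta^2$, it follows that $\nu(V)\geq1/3-O(\eta)$.
Then \eqref{zeroone} gives $\nu(V)=1-O(\eta)$.

By \eqref{zeroone} again, the definable families $\mathcal C\subseteq\mathcal B$
with $\nu(\bigcup\mathcal C)>1/2$ all satisfy
$\nu(\bigcup\mathcal C)=1-O(\eta)$. Hence they generate an ultrafilter
$u\in S(M)$. Let $N=M(u)$, and let $B\in\mathcal B^N$ be the generating
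realization of $u$.

To prove (a), choose a standard rational $r$ within $\eta$ of $|D_B|/|B|$. The
family of all $C\in\mathcal B$ for which $|D\cap C|/|C|$ is within $\eta$ of
$r$ belongs to $u$. Hence $\int\bar D\,d\nu=r+O(\eta)$, and \eqref{uniform}
gives $\nu(D)=r+O(\eta)$.

To prove (b), note that any $N$-finite subset of $B$ has the form $t(B)$ for a
function $t$ definable in $M$. It is then equal to $D_B$, where
$D=\{x\in V:x\in t(\beta(x))\}$.

To prove (c), let $\pi$ be an $\eta$-approximation of the given symmetry. Give
each pair of distinct blocks $C,C'\in\mathcal B$ the weight $|C\cap\pi C'|$,
which is symmetric in $C$ and $C'$. There is a definable $2$-coloring of
$\mathcal B$ such that at each block, at least half of the total weight goes to
blocks of the opposite color. Indeed, to satisfy this at $M$-finitely many
blocks, color them and their neighbors so as to maximize the total weight
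between the two colors; then apply K\"onig's lemma.

Let $Z$ be the union of the color class which belongs to $u$. Of the points
$x\in B$ with $\pi x\notin B$, at least half satisfy $\pi x\notin Z^N$. But
$\nu(\pi Z)=1-O(\eta)$ by \eqref{almost}, so (a) shows that there are only
$O(\eta)|B|$ such points. Let $D$ be the set of $x\in M$ such that $x$ and
$\pi x$ lie in a common member of $\mathcal B$. We have just seen that
$|D_B|=(1-O(\eta))|B|$, and so $\nu(D)=1-O(\eta)$ by (a). The involution
$\sigma$ which agrees with $\pi$ on $D$ and is the identity elsewhere is as
required.
\end{proof}

\section{Initial segments}

In this section we complete the proof of Theorem~\ref{main}. For
$a\in K\models\PA$, let $\seg Ka$ denote the set $[0,a)$ with its order and the
graphs of addition and multiplication. We shall prove the following rigidity
theorem.

\begin{thm}\label{rigid}
Let $K$ and $M$ be countable models of $\PA$ such that $E_K\leq_B^wE_M$. Then
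for every nonstandard $a\in K$ there are $N\succ M$ and $a'\in N$ such that
$\seg Ka\cong\seg N{a'}$.
\end{thm}

Since Theorem~\ref{counting} is only approximate, we need an encoding of
$\seg Ka$ which tolerates errors. We use the Hadamard code, with the linearity
test of Blum, Luby and Rubinfeld \cite{BLR} and a product test as in
\cite{ALMSS}. Discrete objects have been recovered from approximate ones in a
similar spirit in the theory of sofic groups, by means of property (T) in
\cite{KT} and by means of locally testable codes in \cite{Pre}.

Put $m=3a^2$, and define functions $F_1,\dots,F_4\colon[0,m)\to[0,m)$ in $K$ by
\[
 F_1(i)=i\bmod a\;,\quad F_2(i)=\lfloor i/a\rfloor\bmod a\;,\quad
 F_3=F_1+F_2\;,\quad F_4=F_1\cdot F_2\;.
\]
The structure $\seg Ka$ is definable in $([0,m),F_1,\dots,F_4)$. Its domain is
the range of $F_1$. On that domain, $x+y=z$ iff
$(x,y,z)=(F_1(i),F_2(i),F_3(i))$ for some $i$. Multiplication is obtained in
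the same way from $F_4$, and the order from addition.

Let $\Omega=(\F^m)^3$, computed in $K$. We regard vectors as functions on
$[0,m)$, and write $vw$ for their pointwise product. Consider the following
involutions of $\Omega$, each given by its value at $(v,w,z)$:
\begin{align*}
 \pi_1&:\ (z,w,v)\;, & \theta_+&:\ (v,w,z+v)\;,\\
 \pi_2&:\ (v,z,w)\;, & \theta_\times&:\ (v,w,z+vw)\;,\\
 \gamma_s&:\ (g_s(v,w),z)\quad(1\leq s\leq d)\;, &
 \theta_j&:\ (v,w,z+v\circ F_j)\quad(1\leq j\leq4)\;.
\end{align*}
Here $g_s$ acts on $\F^{2m}$ as in Lemma~\ref{expander}, which makes sense
because $3$ divides $2m$.

Let $\mathfrak A$ be the Boolean ring of $K$-finite subsets of $\Omega$, viewed
as $\F$-valued functions. We equip it with the operators
$\phi\mapsto\phi\tau=\phi\circ\tau$ for $\tau$ in the above list. From now on,
$\|\phi\|$ denotes the density $|\phi|/|\Omega|$. Define
\begin{align*}
 \err(\phi)&=\sum_s\|\phi\gamma_s+\phi\|+\|\phi\theta_++\phi+\phi\pi_1\|\\
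 &\qquad+\|\phi\theta_\times+\phi+(\phi\pi_1)\cdot(\phi\pi_2)\|
 +\bigl|\|\phi\|-\tfrac12\bigr|\;,\\
 L_j(\phi)&=(\phi\theta_j+\phi)\pi_1\;.
\end{align*}
For $i<m$, let $\chi_i(v,w,z)=z(i)$. Direct substitution shows that
\begin{equation}\label{code}
 \err(\chi_i)=0\;,\qquad L_j(\chi_i)=\chi_{F_j(i)}\;,\qquad
 \|\chi_i+\chi_{i'}\|=\tfrac12\quad(i\neq i')\;.
\end{equation}

\begin{lem}\label{test}
There is a standard rational $\epsilon>0$ such that every $\phi\in\mathfrak A$
with $\err(\phi)\leq2\epsilon$ satisfies $\|\phi+\chi_i\|\leq1/100$ for some
$i<m$.
\end{lem}

\begin{proof}
We work in $K$, with uniform probabilities. The constants in $O(\cdot)$ are
standard and independent of $\epsilon$ and $\phi$. For each $z$, let $g(z)$ be
a most frequent value of $\phi(\cdot,\cdot,z)$. Applying Lemma~\ref{expander}
for each $z$ and averaging, we find that $\phi(v,w,z)\neq g(z)$ with
probability at most $2^{-2m}+2\epsilon/\alpha=O(\epsilon)$. Hence each of the
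equations
\[
 g(z+v)=g(z)+g(v)\;,\qquad g(z+vw)=g(z)+g(v)g(w)
\]
fails with probability $O(\epsilon)$.

We treat the first equation as in \cite{BCHKS}. For a linear functional $\ell$
on $\F^m$, let $c_\ell$ be the mean of $(-1)^{g+\ell}$. Orthogonality of
characters gives $\sum_\ell c_\ell^2=1$ and
\[
 1-O(\epsilon)=\mathbb E\,(-1)^{g(z+v)+g(z)+g(v)}=\sum_\ell c_\ell^3
 \leq\max_\ell c_\ell\;.
\]
So $g$ differs from some linear functional $\ell$ with probability
$O(\epsilon)$.

Each of the four arguments of $g$ in the second equation is uniformly
distributed. Therefore the bilinear form $\ell(vw)+\ell(v)\ell(w)$ is nonzero
with probability $O(\epsilon)$. A nontrivial bilinear form over $\F$ is nonzero
with probability at least $1/4$, so for small $\epsilon$ this one vanishes
identically. Since distinct basis vectors have product zero, $\ell$ is nonzero
on at most one basis vector. Finally, $\ell\neq0$ because $\|\phi\|$ is close
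to $1/2$. Thus $\ell(z)=z(i)$ for some $i$, and $\|\phi+\chi_i\|=O(\epsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
Let $f$ be a weak reduction from $E_K$ to $E_M$. It is countable-to-one, so by
the Lusin--Novikov theorem we can partition $S(K)$ into Borel sets $X_n$,
$n\in\N$, on each of which $f$ is injective. On $X_n$, follow $f$ by the map on
types induced by $x\mapsto\langle x,n\rangle$. This does not change
$E_M$-classes, and so we may assume that $f$ is injective. In particular, $f$
is a Borel isomorphism onto a Borel subset of $S(M)$.

Let $\mu$ be the Borel probability measure on $S(K)$ given by
$\mu(D)=\st(|D\cap\Omega|/|\Omega|)$, and let $\nu=f_*\mu$. A $K$-finite
involution $\tau$ of $\Omega$, extended by the identity to $K$, preserves
$\mu$. Since $f$ is a homomorphism, $f\tau f^{-1}$ is a symmetry for $\nu$ once
we extend it by the identity off the range of $f$. Denote this symmetry by
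$\hat\tau$.

In the same way, the action of $\Gamma$ on $\Omega=\F^{3m}$ is carried to an
action on $S(M)$. By Lemma~\ref{expander}, the analogue of \eqref{expansion}
for $\mu$ holds for clopen sets, and hence for Borel sets. So $\nu$ satisfies
\eqref{expansion}. Take $\epsilon$ from Lemma~\ref{test}, and apply
Theorem~\ref{counting} with a small $\delta$, to be specified shortly, to
obtain $N$ and $B$.

For each $\tau$ in our list of involutions, choose a $\delta$-approximation of
$\hat\tau$ which preserves $B$. These define operators on $\Def(M)$, and also
on the Boolean ring $\mathfrak B$ of $N$-finite subsets of $B$. The map
$D\mapsto D_B$ is a surjective homomorphism of rings with operators. Using
density in $B$ for $\|\cdot\|$, we define $\err$ and $L_j$ on $\mathfrak B$ by
the same formulas as before. They are definable in $N$.

Say that $\phi\in\mathfrak A$ \emph{matches} $\psi\in\mathfrak B$ iff there is
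a $D\in\Def(M)$ such that
\[
 D_B=\psi\qquad\text{and}\qquad\mu\bigl([\phi]\sd f^{-1}[D]\bigr)\leq\delta\;.
\]
Every $\psi$ has a match, since $f^{-1}[D]$ can be approximated by a clopen set.
Every $\phi$ has a match, since $f$ is injective and the Borel set $f([\phi])$
can be approximated by a clopen set.

Suppose that $\phi,\phi'$ match $\psi,\psi'$ by way of $D,D'$, and let $t$ be a
term built from the ring operations and the operators. By \eqref{almost} and
induction on $t$, the sets $[t(\phi,\phi')]$ and $f^{-1}[t(D,D')]$ differ by a
set of measure at most $C_t\delta$, where $C_t$ depends only on $t$. By
Theorem~\ref{counting}(a), it follows that
\[
 \bigl|\st\|t(\phi,\phi')\|-\st\|t(\psi,\psi')\|\bigr|\leq(C_t+1)\delta\;.
\]
We may therefore choose $\delta$ in advance so that on passing to matches, the
standard part of $\err(\phi)$ changes by less than $\epsilon$, and those of
$\|\phi+\phi'\|$ and $\|L_j(\phi)+\phi'\|$ change by less than $1/100$.

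Now consider the $N$-finite set
$H=\{\psi\in\mathfrak B:\err(\psi)\leq\epsilon\}$. Say that $\psi\in H$
\emph{names} $i<m$ iff $\psi$ matches some $\phi$ with
$\|\phi+\chi_i\|\leq1/100$. By Lemma~\ref{test}, every element of $H$ names
some $i$. Every $i<m$ has a name, since any match of $\chi_i$ lies in $H$.
Suppose that $\psi$ and $\psi'$ name $i$ and $i'$. Then $\|\psi+\psi'\|$ is
within $3/100$ of $\|\chi_i+\chi_{i'}\|$. Since $L_j$ at most doubles
distances, $\|L_j(\psi)+\psi'\|$ is within $4/100$ of
$\|L_j(\chi_i)+\chi_{i'}\|$. So by \eqref{code},
\[
 i=i'\iff\|\psi+\psi'\|<\tfrac14\;,\qquad
 F_j(i)=i'\iff\|L_j(\psi)+\psi'\|<\tfrac14\;.
\]
The conditions on the right are definable in $N$. Hence
$([0,m),F_1,\dots,F_4)$ is isomorphic to an $N$-finite structure, whose domain
is a quotient of $H$. The same is then true of $\seg Ka$.

Enumerating this copy of $\seg Ka$ in increasing order inside $N$, we may
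assume that it is an interval $[0,a')$ with the usual order. The recursion
equations for the graphs of addition and multiplication are first-order
sentences true in $\seg Ka$, so they hold in the copy. By induction in $N$, the
copy is exactly $\seg N{a'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Only (5)$\Rightarrow$(1) remains. Assume (5), and let $K$ be a countable
nonstandard model of $T$ with $\SSy(K)=\Rep(T)$. By
Proposition~\ref{reduction}, we have $E_K\leq_BE_T\leq_B^wE_U$. So by
Theorem~\ref{rigid}, for each nonstandard $a\in K$ there are $N\models U$ and
$a'\in N$ with $\seg Ka\cong\seg N{a'}$.

The standard system of $K$ consists of the sets
$\{n\in\N:\text{the $n$th prime divides }c\}$ for $c<a$, so it is determined by
$\seg Ka$. The same applies to $N$ and $a'$. Hence
\[
 \Rep(U)\subseteq\SSy(N)=\SSy(K)=\Rep(T)\;.
\]

Next, let $\varphi\in T$ be a $\Sigma_1$ sentence. By the MRDP theorem, which
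is provable in $\PA$, we may assume that $\varphi$ asserts the solvability of
an equation between two terms. Choose a solution in $K$, and take $a$ larger
than the values of all the subterms. The isomorphism carries this to a solution
in $N$, so $\varphi\in U$. Since $T$ and $U$ are complete, this shows that
$U\cap\Pi_1\subseteq T$.
\end{proof}

\section{Comparing completions}

Theorem~\ref{main} provides complete invariants for the complexity of $\fg T$.

\begin{cor}
The relations $\fg T$ and $\fg U$ are Borel bireducible iff $T$ and $U$ have
the same $\Pi_1$ sentences and the same representable sets.
\end{cor}

For an example, consider true arithmetic. Every $\Pi_1$ sentence consistent with
$\PA$ is true. So $\fg{\Th(\N)}\leq_B\fg T$ iff every set representable in $T$
is arithmetic. In the other direction, $\fg T\leq_B\fg{\Th(\N)}$ iff $T$
contains no false $\Sigma_1$ sentence and represents every arithmetic set.

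We close by showing that the resulting hierarchy has no maximal or minimal
elements, and is as wide as possible below each of its members.

\begin{cor}\label{wide}
Let $T$ be a completion of $\PA$.
\begin{enumerate}
\item[(a)] There is a completion $U$ such that $\fg T\leq_B\fg U$ and
$\fg U\not\leq_B^w\fg T$.
\item[(b)] There are continuum many completions $U$ whose relations $\fg U$ lie
strictly below $\fg T$ and are pairwise incomparable, even under $\leq_B^w$.
\end{enumerate}
\end{cor}

\begin{proof}
We use three standard facts. The family $\Rep(T)$ is a Scott set, each of its
members is computable from $T$, and $T\notin\Rep(T)$ by the diagonal lemma.

(a) The partial truth definition shows that $T\cap\Sigma_1\in\Rep(T)$. So
$\Rep(T)$ contains a completion $U$ of $\PA+(T\cap\Sigma_1)$. Then
$U\cap\Pi_1\subseteq T$ and $\Rep(U)\subseteq\Rep(T)$, while
$U\in\Rep(T)\setminus\Rep(U)$. Now apply Theorem~\ref{main}.

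(b) Let $T_0$ be $\PA$ together with all true $\Pi_1$ sentences. We relativize
Kripke's construction of a flexible formula \cite{Kri}. By the recursion
theorem, there is a program with oracle $0'$ which searches for a finite set
$F$ and a proof from $T_0$ that the program does not output $F$, and then
outputs the first $F$ that it finds. Since $T_0$ is sound, there is no such
proof for any $F$. Let $\varphi(n)$ say that the program outputs a set
containing $n$. By compactness, for each $Z\subseteq\N$ there is a completion
$U_Z$ of $T_0$ in which $\varphi$ represents $T\oplus Z$. The usual Lindenbaum
construction makes $Z\mapsto U_Z$ Borel.

We have $T\cap\Pi_1\subseteq U_Z$ and $\Rep(T)\subsetneq\Rep(U_Z)$, so
$\fg{U_Z}$ lies strictly below $\fg T$. The Borel relation
$\{(Z,Z'):Z'\in\Rep(U_Z)\}$ has countable vertical sections, and hence is
meager. By Mycielski's theorem, there is a perfect set no two distinct members
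of which stand in this relation. For distinct $Z,Z'$ in that set we have
$Z'\in\Rep(U_{Z'})\setminus\Rep(U_Z)$, and so
$\fg{U_Z}\not\leq_B^w\fg{U_{Z'}}$.
\end{proof}

Corollary~\ref{wide} also explains why neither of the bounds
$E_0\leq_B\fg T\leq_BE_\infty$ from \cite{CK} can be attained. They hold for all
completions at once, whereas every completion has others strictly above and
strictly below it.

\end{document}
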